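# Cones and double cones: sharp moment comparison for centered convex bodies and log-concave laws

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $1<p<q$ put $R(X)=\|X\|_q/\|X\|_p$. For $2\le n<\infty$, let $\mathcal C_n$ be the class of mean-zero random variables whose density $f$ has $f^{1/(n-1)}$ concave on its support. By Brunn's principle, $\mathcal C_n$ contains every one-dimensional marginal of every centered convex body in $\mathbb R^n$. Let $\mathcal C_\infty$ be the class of mean-zero log-concave variables.

**Previous results.** Eitan [E] proved that $R$ is maximized on $\mathcal C_n$ by some member of a one-parameter family of marginals of the simplex, and left open which member. For $n=\infty$ he conjectured that the centered exponential is extremal for all even $p<q$. He proved this for $p=2$ and, by computer, for $q<100$.

Murawski [M] proved $R\le q/p$ on $\mathcal C_\infty$ and asked for the best constant. Melbourne, Roysdon, Tang and Tkocz [MRTT] found it when $n=\infty$ and one exponent equals $1$. For $p=1$, the extremizer changes from the Laplace law to the centered exponential at $q=2.9414\ldots$ To my knowledge these are the best previous results.

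**New results.** Let $\zeta_n$ have density $n(1-t)^{n-1}$ on $[0,1]$, and let $\zeta_\infty$ be standard exponential. Put
$$C_n=\zeta_n-\mathbb E\zeta_n,\qquad D_n=\pm\zeta_n\quad(\text{with an independent fair sign}).$$
We say that the *dichotomy* holds for $(n,p,q)$ if
$$R(X)\le\max\{R(C_n),R(D_n)\}\qquad\text{for all }X\in\mathcal C_n,\tag{1}$$
with equality only when $X$ is, in law, a multiple of $C_n$ or $D_n$.

**Theorem 1.** There is a finite $n_0$ such that the dichotomy holds for all $n_0\le n\le\infty$ and all real $1<p<q$. In particular, the best constant for centered log-concave variables is
$$\max\left\{\frac{\Gamma(q+1)^{1/q}}{\Gamma(p+1)^{1/p}},\ \frac{\|\zeta_\infty-1\|_q}{\|\zeta_\infty-1\|_p}\right\}.$$

**Theorem 2.** Let $2\le n\le\infty$ and $1<p<q$, with $(n,p,q)\ne(2,2,4)$.

- (a) If $p=2$ or $q=2$, the dichotomy holds.
- (b) If $p\ge2$ and $q\ge 2+2/(n-1)$, the maximizers of $R$ on $\mathcal C_n$ are exactly the nonzero multiples of $C_n$.
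- (c) If $n\ge9$, the conclusion of (b) holds for all real $2\le p<q$. This is false for $n=8$.

Part (b) proves Eitan's conjecture, extends it to real exponents, and gives its sharp form in every dimension. For $(n,p,q)=(2,2,4)$, inequality (1) holds but all marginals of the triangle tie. Section 8 shows that (1) can fail in the plane.

Geometrically, the marginal of a centered body $K$ in direction $v$ is a multiple of $C_n$ exactly when $K$ is a cone with base orthogonal to $v$. It is a multiple of $D_n$ exactly when $K$ is a union of two cones of equal height over $K\cap v^\perp$. Indeed, $K$ contains the corresponding cone or cones over its largest section, and the volumes agree.

The constant $n_0$ comes from compactness and is not explicit. I do not settle all exponents for $3\le n<n_0$. The proof of Theorem 1 uses fifteen numerical values of one explicit function.

The main new tool is a differential equation for the norms along Eitan's family, together with a maximum principle. The crossing arguments in Sections 2 and 5 adapt those of [ENT], [E] and [MRTT].

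## 2. Reduction to one parameter

Put $m=n-1$, $\nu=1/m$ and $\mu=1+\nu$, with $\nu=0$ if $n=\infty$. When $n=\infty$, read $f^{1/m}$ as $\log f$. For $0\le\theta\le\theta_*:=\frac12\log n$ let
$$a=e^\theta,\quad b=e^{-\theta},\quad d=a-b,\qquad X_\theta=aE_1-bE_2-dT.$$
Here the $E_i$ are independent standard exponentials, and $T=\nu(E_3+\dots+E_{n+1})$, or $T=1$ if $n=\infty$.

For finite $n$, the variable $W_\theta=X_\theta/\sum_{i\le n+1}E_i$ is a centered marginal of the simplex. It is independent of the denominator, so $\|X_\theta\|_r/\|W_\theta\|_r$ does not depend on $\theta$. Its density $f$ has support $[-b,a]$ and mode $-c$, where $c=\nu d$. The level $-c$ cuts the simplex into two cones, so $f^{1/m}$ is affine on each side of the mode.

For $n=\infty$ put $W_\theta=X_\theta$, $c=d$ and $W_\infty=\lim W_\theta/a=E_1-1$. Again $\log f$ is affine on each side of $-c$.

In all cases $W_0$ has the law of $D_n$, and $W_{\theta_*}$ has the law of a positive multiple of $C_n$. The next lemma is Eitan's reduction, in the strict form we need.

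**Lemma 3.** If $X\in\mathcal C_n$ is not in law a multiple of any $W_\theta$, then $R(X)<\max_\theta R(W_\theta)$.

*Proof.* Let $Y$ be a multiple of some $W_\theta$ with $\|Y\|_p=\|X\|_p$. Put
$$H(t)=\mathbb E(Y-t)_+-\mathbb E(X-t)_+,\qquad I_\pm(r)=\int_{\mathbb R_\pm}|t|^{r-2}H(t)\,dt=\frac{\mathbb EY_\pm^r-\mathbb EX_\pm^r}{r(r-1)}.$$
Then $I_+(p)+I_-(p)=0$ and $H''=f_Y-f_X$, and both $H$ and $H'$ vanish at $\pm\infty$. Hence, if $H$ takes $k$ alternating signs, $H''$ takes $k+2$ alternating signs, starting with the same one.

By concavity, $\{f_X>f_Y\}$ meets each side of the mode of $Y$ in an interval. So $H$ never takes the signs $-,+,-$ in this order.

If $Y$ is a positive multiple of $C_n$, then $f_Y=0$ to the left of the mode, so $H$ never takes the signs $+,-$. This forces $I_+(p)\ge0$. For a negative multiple we get $I_+(p)\le0$. By continuity we can choose $Y$ with $I_+(p)=I_-(p)=0$.

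Suppose $H\equiv0$ on $\mathbb R_+$ or on $\mathbb R_-$. Then $f_X=f_Y$ there, and concavity shows that $\{f_X>f_Y\}$ is a single interval. Hence $H\ge0$, and so $H\equiv0$, which is excluded.

Therefore $H$ takes both signs on each half-line. The order must be $+,-$ on the left and $-,+$ on the right. Since $|t|^{q-p}$ increases with $|t|$, we get $I_\pm(q)>0$. ∎

## 3. The differential equation

For $r>1$ let $F(a,b,d)=\mathbb E\Phi(X)$, where $\Phi=|\cdot|^r$ and $X=aE_1-bE_2-dT$.

The function $h(t)=\mathbb E|E_1-t|^r$ satisfies $h+h'=\Phi$. So $h$ is $C^2$, and $h'''$ has only the integrable singularity $|t|^{r-2}$. Consequently $F$ is $C^3$ on $\{a>0;\ b,d\ge0;\ b+d>0\}$. Its derivatives there are jointly continuous in $(a,b,d,r,\nu)$, including at $\nu=0$.

Let $E,E'$ be further independent exponentials. Size-biasing gives
$$F_a=\mathbb E\Phi'(X+aE),\qquad -F_b=\mathbb E\Phi'(X-bE),\qquad -F_d=\mathbb E\Phi'(X-\nu dE),$$
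and likewise
$$-F_{ad}=\mathbb E\Phi''(X+aE-\nu dE')>0,\qquad F_{bd}=\mathbb E\Phi''(X-bE-\nu dE')>0.$$
Integration by parts (see e.g. [BTT]) gives
$$\mathbb E\Phi'(X+sE)-\mathbb E\Phi'(X+tE)=(s-t)\,\mathbb E\Phi''(X+sE+tE').$$
With $\alpha=a+\nu d$ and $\beta=b-\nu d$, it follows that
$$F_a+F_d=-\alpha F_{ad},\qquad F_b-F_d=\beta F_{bd},\qquad F_a+F_b=-(a+b)F_{ab}.\tag{2}$$

Now restrict to the curve of Section 2, with primes denoting $d/d\theta$. Put
$$N_r=\log\|X_\theta\|_r,\qquad \xi_r=N_r'=F'/(rF).$$
Euler's identity gives
$$a(F_a+F_d)=\tfrac12rF(1+\xi_r),\qquad b(F_b-F_d)=\tfrac12rF(1-\xi_r).\tag{3}$$
Hence, for $\theta<\theta_*$,
$$\xi_r=\tanh\psi_r,\qquad\psi_r=\psi_2+\varphi_r,\qquad e^{2\psi_2}=\frac{a\alpha}{b\beta},\qquad e^{2\varphi_r}=-\frac{F_{ad}}{F_{bd}}.$$

Put $\varepsilon=\tanh\theta$ and $\sigma=1/\varepsilon$. By homogeneity, the last ratio may be evaluated at $(1+\varepsilon,1-\varepsilon,2\varepsilon)$. Thus
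$$\varphi_r\ \text{ and }\ G_r:=d\varphi_r/d\varepsilon\ \text{ are jointly continuous in $\nu$, $r$ and }\varepsilon\in[0,1].\tag{4}$$
By symmetry $\varphi_r(0)=0$. So $|\xi_r|<1$, $\xi_r(0)=0$, and $\xi_r\to1$ as $\theta\to\theta_*$.

For $r=2$ everything is explicit. Put
$$y=\mu d^2,\qquad V=2+y=\mathbb EX_\theta^2,\qquad\Delta=\alpha\beta=1-\nu y.$$
Using $\sigma^2-1=4/d^2$, we find
$$\xi_2=\frac{\sigma y}V,\qquad1-\xi_2^2=\frac{4\Delta}{V^2},\qquad z:=\psi_2'=\frac{2\mu-\nu y}\Delta\ge2\mu.$$
Define
$$B=\frac{2\varepsilon V^2}{d^2\Delta}=\frac{2(\sigma-\varepsilon)}{1-\xi_2^2}.$$
Then $B\xi_2=2\mu V/\Delta$ and $B'/B=2\xi_2z-\sigma-\varepsilon$.

**Lemma 4.** We have $\xi_r''=\mathcal K_r(\xi_r,\xi_r')$ on $(0,\theta_*)$. Here, with $P=1-\xi^2$ and $\eta=\xi-\xi_2$,
$$\begin{aligned}\mathcal K_r(\xi,\chi)={}&-r^2P(\sigma-\xi)+r\left[2\sigma P+(\sigma-3\xi)\chi+B\eta^2\right]\\&+(B-2\sigma)\chi+B(2\xi_2z+\xi_2-\varepsilon)\eta-B\xi_2'.\end{aligned}$$

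*Proof.* Write $\xi=\xi_r$. We have $d/d\theta=a\partial_a-b\partial_b+\sigma d\,\partial_d$. Homogeneity and $ab=1$ give
$$F''=r^2F+(r-1)(\sigma^2-1)dF_d-4F_{ab}-\frac{4b}{d}F_{ad}-\frac{4a}dF_{bd},$$
$$(dF_d)'=r\sigma\,dF_d-2F_{ad}-2F_{bd}.$$
By (2) and (3), the mixed-derivative terms in these two formulas, divided by $rF$, are respectively
$$2-2\varepsilon\xi+\frac{2b^2(1+\xi)}{d\alpha}-\frac{2a^2(1-\xi)}{d\beta}=B\eta,\qquad\frac{1+\xi}{a\alpha}-\frac{1-\xi}{b\beta}=\frac{V\eta}\Delta.$$
The first simplification uses $a^2\alpha-b^2\beta=d(3+2\nu+y)$ and $a^2\alpha+b^2\beta=\sigma d(1+y)$. So $U=(r-1)(\sigma^2-1)dF_d/(rF)$ satisfies
$$\xi'=rP+B\eta+U,\qquad U'=\big(r(\sigma-\xi)-2\sigma\big)U+(r-1)B(\sigma-\xi_2)\eta.$$
Differentiate the first equation and eliminate $U$. ∎

## 4. A maximum principle

Let $\{r,\rho\}=\{p,q\}$, in either order. From now on $\xi,\psi,\varphi,P,\eta$ refer to the exponent $\rho$. Put
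$$Z=\psi',\qquad u=\varepsilon^2,\qquad x=\varepsilon\xi,\qquad j=\varepsilon B\eta^2/P=2(1-u)\sinh^2\varphi,$$
and define
$$S=(p+q)(1-x)-2-(1-3x)Z-j,$$
$$\Lambda=3Pr(r-Z)+2(\sigma\xi-1)r(r-2)-4r+2rB\eta+B(2\xi_2z+\xi_2-\varepsilon).$$
At the point $(\xi,\xi')$ we have $\mathcal K_r-\mathcal K_\rho=-(r-\rho)\sigma PS$ and $\partial_\xi\mathcal K_r=\Lambda$.

**Lemma 5.** Suppose $\Lambda>0$ on $(0,\theta_*)$. Suppose also that, for some $\theta_0\in[0,\theta_*]$, we have $S<0$ on $(0,\theta_0)$ and $S>0$ on $(\theta_0,\theta_*)$. Then the dichotomy holds. If $\theta_0=0$, then $R(W_\theta)$ is strictly increasing.

*Proof.* Put
$$\delta=\xi_r-\xi,\qquad\Omega=e^{r(N_r-N_\rho)},\qquad k=\frac{\Omega\delta}{r-\rho}.$$
The function $k$ has the sign of $R(W_\theta)'$, and it tends to $0$ at both endpoints. Also
$$(\Omega\delta)'=\Omega(\delta'+r\delta^2),\qquad(\Omega\delta)''=\Omega(\delta''+3r\delta\delta'+r^2\delta^3).$$
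The only nonzero higher derivatives of the polynomial $\mathcal K_r$ are
$$\partial_\xi^2\mathcal K_r=2r\,\partial_\chi\mathcal K_r,\qquad\partial_\xi\partial_\chi\mathcal K_r=-3r,\qquad\partial_\xi^3\mathcal K_r=-6r^2.$$
Expanding $\mathcal K_r$ about $(\xi,\xi')$ in Lemma 4 therefore gives the exact equation
$$k''=(\partial_\chi\mathcal K_r)\,k'+\Lambda k-\sigma P\Omega S.\tag{5}$$
Thus $S>0$ at every positive local maximum of $k$, and $S<0$ at every negative local minimum.

If $k$ were positive somewhere and negative later, the same would be true of $S$, contrary to the hypothesis. So $k$ is first nonpositive and then nonnegative. By (5), it vanishes on no interval. Hence $R(W_\theta)$ attains its maximum only at endpoints, and Lemma 3 gives the dichotomy. If $\theta_0=0$, then $k$ has no negative minimum, so $k\ge0$. ∎

**Lemma 6.** We have $\Lambda>0$ in each of the following cases:

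- (i) $1<r\le2$ and $|G_\rho|\le\frac12$ on $[0,1]$;
- (ii) $\rho=2$ and $2<r\le3\mu$.

*Proof.* The explicit formulas give
$$1\le\sigma\xi_2=\frac{4\mu+y}V\le z,\qquad B\xi_2\ge2z,\qquad B(\xi_2-\varepsilon)=\frac{2\mu V(4\mu-2)}{\Delta(4\mu+y)}\ge2.$$
Also $Pr(r-Z)\ge-Z^2/4$.

In case (i), $|Z-z|\le\frac12$ and $|\varphi|\le\varepsilon/2\le\psi_2/4$. Concavity of $\tanh$ then gives $\frac34\le\xi/\xi_2\le\frac54$. Hence
$$\Lambda\ge-\tfrac34(z+\tfrac12)^2+(\tfrac52z-2)r(r-2)-4r+4z^2-rz+2.$$
The right side increases in $z\ge2$, and at $z=2$ it equals $3(r-2)^2+\frac{21}{16}$.

In case (ii), $\Lambda\ge\frac{13}4z^2+2-4r\ge13\mu^2+2-12\mu>0$. ∎

## 5. Changing the exponents

**Lemma 7.** Let $\gamma(r)=\log(\|W^+\|_r/\|W^-\|_r)$, where $(W^+,W^-)$ is either $(W_\theta,W_0)$ with $\theta>0$, or $(W_{\theta_*},W_\theta)$ with $\theta<\theta_*$. If $1\le r_1<r_2<r_3$, then
$$\gamma(r_2)<\max\{\gamma(r_1),\gamma(r_3)\}.$$

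*Proof.* Rescale $W_0$, respectively $W_{\theta_*}$, so that $\gamma(r_2)=0$. Let $h$ be the density of $|W^+|$ minus that of $|W^-|$. We claim that $h$ has weak sign pattern $(-,+,-,+)$, where some intervals may be empty.

Let $\tilde f$ be the density of $|W_\theta|$, and let $A=\mathbb P(W_\theta>0)$. On $(0,c)$,
$$\tilde f(t)=\frac{nA}a\left[(1-t/a)^m+(1+t/a)^m\right],$$
or $\tilde f(t)=(2A/a)\cosh(t/a)$ if $n=\infty$. This is nondecreasing. On $(c,\infty)$, $\tilde f$ is nonincreasing and $\tilde f^{1/m}$ is convex: it is the $\ell_m$-norm of two nonnegative convex functions, or the logarithm of a sum of exponentials.

In the first case, the density of $|W^-|$ is decreasing, and its $1/m$-th power is affine on its support. So $h$ has pattern $(-,+)$ on $(0,c)$ and $(+,-,+)$ on $(c,\infty)$.

In the second case, let $a_*,c_*,A_*$ be the parameters of the rescaled $W_{\theta_*}$. Since $\xi_{r_2}<1$, the quantity $\|W_\theta\|_{r_2}/a$ decreases strictly in $\theta$. Thus $a_*>a$. Since $c/a$ increases in $\theta$, also $c_*>c$. Grünbaum's inequality gives $A_*\le A$. Therefore:

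- on $(0,c)$, the displayed formula gives $h<0$;
- on $(c,c_*)$, $h$ is nondecreasing;
- on $(c_*,\infty)$, convexity shows that $\{h>0\}$ is an interval, and it reaches the end of the support because $a_*>a$.

This proves the claim.

Since $\int h=\int t^{r_2}h=0$ and $h\not\equiv0$, the actual pattern is $(-,+,-,+)$, $(+,-,+)$ or $(-,+,-)$. Accordingly, take a nonzero combination $Q$ of powers of $t$ that vanishes at the sign changes, with exponents $\{0,r_1,r_2,r_3\}$, $\{0,r_2,r_3\}$ or $\{0,r_1,r_2\}$.

By Descartes' rule, these zeros are simple, there are no other positive zeros, and the coefficients alternate. Choose the sign so that $Qh\ge0$. Then the coefficients of $t^{r_1}$ and $t^{r_3}$ are nonnegative. As $\int Qh>0$, one of $\int t^{r_1}h$ and $\int t^{r_3}h$ is positive. ∎

Order pairs of exponents coordinatewise. Lemma 7 immediately gives the following.

**Corollary 8.** Let $1\le p_0<q_0$. If $\theta_*$ maximizes $R(W_\theta)$ for $(p_0,q_0)$, then it is the unique maximizer for every other pair $(p,q)\ge(p_0,q_0)$ with $p<q$. If $0$ is a maximizer for $(p_0,q_0)$, then it is the unique maximizer for every other pair $(p,q)\le(p_0,q_0)$ with $1\le p<q$.

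## 6. Proof of Theorem 2

Take $\rho=2$ and $r\in(1,3\mu]\setminus\{2\}$. Then $\Lambda>0$ by Lemma 6. Substituting $x=y/V$, $Z=z$ and $j=0$ gives
$$S=\frac2V\left[r-2\mu+(1-\nu)(1+2\nu)\frac y\Delta\right].$$
The bracket is strictly increasing in $\theta$ if $n\ge3$, and equals $r-4$ if $n=2$. So Lemma 5 applies unless $(n,r)=(2,4)$. In that case $S\equiv0$, so (5) forces $k\equiv0$, and $R(W_\theta)$ is constant.

If $2\mu\le r\le3\mu$ and $r>2$, it follows that $\theta_*$ is a maximizer for $(2,r)$, and is unique except in that one case. Corollary 8 and Lemma 3 give (b). Part (a) follows from Lemma 5 when $q\le3\mu$, and from (b) otherwise.

For (c) we may assume $n<\infty$. Let
$$\gamma_n(r)=\log\frac{\|W_{\theta_*}/a\|_r}{\|W_0\|_r},$$
where $a$ is taken at $\theta_*$. Then $R(C_n)>R(D_n)$ if and only if $\gamma_n(p)<\gamma_n(q)$. By (a) and Corollary 8, it suffices to show that $\gamma_n'(2)>0$ for $n\ge9$ and that $\gamma_8'(2)<0$.

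Direct integration gives
$$e^{r\gamma_n(r)}=\Big(\frac n{n+1}\Big)^n\left[1+\frac{\Gamma(n+r+1)}{\Gamma(n)\Gamma(r+1)n^{r+1}}\int_0^1t^r(1+t/n)^{n-1}dt\right].$$
At $r=2$ this equals $(n+1)/(2n)$. Therefore
$$4\gamma_n'(2)=\log\frac{2n}{n+1}-\left(2-4\Big(\frac n{n+1}\Big)^{n+1}\right)\left(\log n-\sum_{i=3}^{n+2}\frac1i+L_n\right),\tag{6}$$
where $L_n$ is the mean of $-\log t$ under the weight $t^2(1+t/n)^{n-1}$ on $[0,1]$.

The ratio of consecutive weights increases in $t$, so $L_n$ decreases. Binomial expansion gives $L_8=0.28712\ldots$ and $L_9=0.28610\ldots$ For $n=8$, the right side of (6) is $0.5753\ldots-0.5759\ldots<0$.

For $n\ge9$ put $t=1/(n+1)\le0.1$. Then $(1-t)^{1/t}\ge e^{-1}(1-0.537t)$, so the first factor in (6) lies between $0$ and $0.5285+0.791t$. Next, with $\gamma_E$ denoting Euler's constant,
$$\sum_{i\le n+2}\frac1i>\log(n+\tfrac52)+\gamma_E,\qquad\log\Big(1+\frac5{2n}\Big)\ge\frac{2.5}{n+1.25}\ge2.439t.$$
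So the second factor is at most $1.209-2.439t$. Finally $\log(2-2t)\ge0.6931-1.054t$. Hence
$$4\gamma_n'(2)\ge0.054-0.722t+1.92t^2>0\qquad(0\le t\le0.1).\qquad∎$$

## 7. Proof of Theorem 1

We apply Lemma 5 with $\rho=q$ and $r=p$ on the compact region
$$\mathcal R=\{1\le p\le q,\quad1.8\le q\le3,\quad p+q\ge3.25,\quad pq\le3.6\}.$$
Corollary 8 then covers all other exponents.

First let $n=\infty$. Then $\psi_2=2\theta$, and $Z=2+g$, where $g=\varphi'=(1-u)G_q$. Substituting $\xi'=PZ$ and $\xi''=P(\varphi''-2\xi Z^2)$ into Lemma 4 gives
$$\varepsilon\varphi''=-q^2(1-x)+q\big[2+(1-3x)Z+j\big]+2xZ^2-4+\kappa g-2j+w,\tag{7}$$
where
$$\kappa=\varepsilon B-2=\frac{2u(3+u)}{1-u},\qquad w=\frac{2\varepsilon(1+u)\eta}{P}=\varepsilon(1+u)\sinh2\varphi+4u\sinh^2\varphi.$$

If $|\varphi|\le\varepsilon/2$, then
$$0\le j\le(1-u)(\cosh\varepsilon-1)\le\min\{u/2,\,0.14\},\qquad-\tfrac43u\le w\le2(e-1)u\le3.44u.\tag{8}$$
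For the lower bound on $w$, write
$$w=\tfrac\varepsilon2\left[(1+\varepsilon)^2(e^{2\varphi}-1)-(1-\varepsilon)^2(e^{-2\varphi}-1)\right].$$
The inequality $e^\varepsilon\le(2+\varepsilon)/(2-\varepsilon)$ then gives $w\ge-u/(1-u/4)$.

### Step 1. An a priori bound

**Lemma 9.** For $n=\infty$ and for all sufficiently large $n$, we have $|G_q|<\frac12$ on $[0,1]$ for every $q\in[1.8,3]$.

*Proof.* By (4) it suffices to treat $n=\infty$. The function $q\mapsto\max|G_q|$ is continuous and vanishes at $q=2$. So it is enough to show that it never equals $\frac12$ on $[1.8,3]$.

Suppose it does, with the maximum attained at $\varepsilon_0$. Then $|\varphi|\le\varepsilon/2$, so (8) holds and $0\le x\le\varepsilon$. Equation (7) reads
$$\varepsilon(1-u)^2\frac{dG_q}{d\varepsilon}=\Psi:=-(q-2)^2+[q(1-u)+8u]G_q+x(Z-q)(2Z-q)+(q-2)j+w.$$
We have $\Psi(\varepsilon_0)=0$. This is clear if $0<\varepsilon_0<1$. At an endpoint it holds because $\Psi$ is continuous, $G_q$ is bounded, and $1/(\varepsilon(1-u)^2)$ is not integrable there.

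Suppose $G_q(\varepsilon_0)=\frac12$. Use $q/2-(q-2)^2\ge\frac12$, $(Z-q)(2Z-q)\ge-q^2/8\ge-\frac98$ and $(q-2)j\ge-0.03$. At $\varepsilon_0$ these give
$$\Psi\ge0.47-\tfrac98\varepsilon+\left(\tfrac52-\tfrac43\right)\varepsilon^2>0.$$

Suppose $G_q(\varepsilon_0)=-\frac12$. Then $\frac32\le Z\le2$. Treating $q\le2$ and $q\ge2$ separately, we get $x(Z-q)(2Z-q)+(q-2)j\le0.44$. So
$$\Psi\le-0.9(1-u)-4u+0.44+3.44u<0.$$
Both cases are contradictory. ∎

Since $p<2$ on $\mathcal R$, Lemma 6 now gives $\Lambda>0$ for all these $n$.

### Step 2. The sign of $S$

**Lemma 10.** For $n=\infty$ and for all sufficiently large $n$, and for every $(p,q)\in\mathcal R$, we have $S'>0$ at each zero of $S$ in $(0,\theta_*)$.

*Proof.* By Lemma 9, $Z\ge\frac32$ and $j\le0.14$. So whenever $x\ge\frac13$,
$$S=(p+q-3)(1-x)+(3x-1)(Z-1)-j\ge\tfrac14(1-x)+\tfrac12(3x-1)-0.14>0.$$
Since $\psi\ge\frac32\theta$, this covers all $\theta\ge1$.

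Now let $n=\infty$, $S=0$ and $x<\frac13$. We have $\frac32\theta\le\psi\le\frac52\theta$. The function $\varepsilon\mapsto\tanh(\lambda\operatorname{artanh}\varepsilon)$ is concave for $\lambda\ge1$, and it exceeds $\frac23$ at $\lambda=\frac32$, $\varepsilon=\frac12$. Hence $\varepsilon<\frac12$ and $\frac43\varepsilon\le\xi\le\frac52\varepsilon$. That is,
$$u<\tfrac14,\qquad0.4x\le u\le0.75x.\tag{9}$$

At a zero of $S$ we have $(3Z-p-q)(1-x)=2Z-2-j$. Therefore
$$\varepsilon S'=2(1+g)J-(Jj+\varepsilon j')-(1-3x)\varepsilon\varphi'',$$
where
$$J=\frac{\varepsilon x'}{1-x}=x+uZ-(1+g)\frac{x(x-u)}{1-x}.$$
We bound the three terms in turn. First, by (9),
$$x+uZ-0.9(1+g)x^2\le J\le x+uZ.$$
Second, by (8),
$$Jj+\varepsilon j'=j(J-2u)+2\varepsilon(1-u)g\sinh2\varphi\le\tfrac14u+2u|g|.$$
Third, when $S=0$ the first two terms on the right of (7) add up to $pq(1-x)$. As $pq\le3.6$ and $|g|\le\frac12$,
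$$\varepsilon\varphi''\le-0.4(1-x)+x(4.5+8g)+\kappa g+w.$$
Here (9) gives
$$(1-3x)\kappa\le6u(1-2x),\qquad(1-3x)w\le(1-4u)\cdot1.05u(1+2u)\le1.05u.$$

Combining these bounds and using $2g^2-2|g|\ge-\frac12$, we obtain
$$\begin{aligned}\varepsilon S'\ge{}&2(1+g)x-1.8(1+g)^2x^2+u\big[2.2+6g-6(1-2x)g_+\big]\\&+(1-3x)\big[0.4(1-x)-x(4.5+8g)\big].\end{aligned}$$
The right side is concave in $g$, so it suffices to check $g=\pm\frac12$. By (9) it is at least
$$0.4-6.22x+25.05x^2\quad(g=\tfrac12),\qquad0.4-1.7x+2.25x^2\quad(g=-\tfrac12).$$
Both quadratics have negative discriminant. This proves the lemma for $n=\infty$.

For large $n$, only $\theta\in[0,1]$ remains. By (4) and Lemma 4, both $S$ and $\varepsilon S'$ extend continuously in $(\nu,p,q,\theta)$ up to $\theta=0$. Indeed $\varepsilon Z'=\varepsilon\mathcal K_q/P+2xZ^2$, and $\varepsilon B$ is continuous at $\theta=0$.

For $\nu=0$, the estimate above also holds at $\theta=0$. So "$S\ne0$ or $\varepsilon S'>0$" holds on the compact set $\mathcal R\times[0,1]$. This is an open condition, so it persists for small $\nu$. ∎

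By Lemma 5, the dichotomy holds for these $n$ whenever $(p,q)\in\mathcal R$ and $1<p<q$. Inequality (1) extends to $p=1$ by continuity.

### Step 3. The remaining exponents

As $n\to\infty$, the function $\gamma_n$ of Section 6 converges to
$$\gamma_\infty(r)=\frac1r\left[\log\Big(1+\frac1{\Gamma(r+1)}\sum_{i\ge0}\frac1{i!\,(r+1+i)}\Big)-1\right].$$
Ten terms of the series give the following values, with error at most $10^{-5}$.

| $r$ | $-\gamma_\infty(r)$ | $r$ | $-\gamma_\infty(r)$ | $r$ | $-\gamma_\infty(r)$ |
|---|---|---|---|---|---|
| 1 | .30685 | 1.7 | .34684 | 2.1 | .34469 |
| 1.22 | .32640 | 1.8 | .34773 | 2.25 | .34048 |
| 1.38 | .33642 | 1.85 | .34779 | 2.4 | .33485 |
| 1.5 | .34176 | 1.89 | .34767 | 2.6 | .32561 |
| 1.6 | .34487 | 2 | .34657 | 2.95 | .30635 |

So for $n=\infty$ and all large $n$, we have $R(C_n)>R(D_n)$ at the pairs
$$(1,2.95),\ (1.22,2.6),\ (1.38,2.4),\ (1.5,2.25),\ (1.6,2.1),\ (1.7,2),\ (1.8,1.89),$$
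and $R(C_n)<R(D_n)$ at the pairs
$$(1.22,2.4),\ (1.5,2.1),\ (1.8,1.85).$$

All ten pairs lie in $\mathcal R$. By Corollary 8 and Lemma 3, the dichotomy holds above each pair in the first list and below each pair in the second.

Now let $1<p<q$. If $(p,q)$ is above no pair in the first list, then $q<2.95$ and
$$pq\le\max\{1.22\cdot2.95,\ 1.38\cdot2.6,\ 1.5\cdot2.4,\ 1.6\cdot2.25,\ 1.7\cdot2.1,\ 1.8\cdot2,\ 1.89^2\}=3.6.$$
If $(p,q)$ is below no pair in the second list, then $q>1.8$ and $p+q>3.3$. So every remaining pair lies in $\mathcal R$, and Theorem 1 is proved. ∎

## 8. The plane is exceptional

**Proposition 11.** Inequality (1) fails for $(n,p,q)=(2,\frac{11}4,3)$.

*Proof.* Consider the marginal of a triangle with vertex values $t_1,t_2,t_3$ summing to $0$. Its $r$-th absolute moment is $2/((r+1)(r+2))$ times the divided difference $[t_1,t_2,t_3]$ of $|t|^{r+2}$.

Near $D_2$,
$$[1+h,-2h,-1+h]=1+\tfrac12(r^2-3r+8)h^2+o(h^2).$$
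So $\log R$ changes by $\frac12(q-p)\left(1-\frac8{pq}\right)h^2+o(h^2)$. This is positive for small $h\neq0$, because $pq>8$.

Near $C_2$,
$$[2,-1+h,-1-h]=[2,-1,-1]+h^2[2,-1,-1,-1,-1]+o(h^2).$$
So the logarithm of the $r$-norm changes by $\frac19v(r)h^2+o(h^2)$, where
$$v(r)=\frac1r\left(1+\frac{9(r+2)(r+1)(r-1)}{2(2^{r+2}+3r+5)}\right).$$
Now $v(\frac{11}4)=1.633\ldots$ and $v(3)=\frac{113}{69}=1.637\ldots$, so $R$ increases here too. Neither $C_2$ nor $D_2$ is even a local maximizer. ∎
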